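# Strong Gravitational Lensing of a Vacuum Quasi-Kerr Compact Object with Arbitrary Spin and Multipole Moments

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study strong lensing by a rotating compact object whose mass or current multipole moments deviate slightly from the Kerr values. The exterior solves the linearized vacuum equations at every spin $|a|<M$, and no Carter constant is assumed for it. For each multipole order $\ell\ge2$ and each orbital inclination, we obtain in closed form the first-order shifts of the demagnification exponent $\gamma$, the rotation $\delta$ and the time delay $\tau$ of the relativistic images. We prove that these shifts obey a linear relation in which the deformation enters only through $\ell(\ell+1)$. On the equatorial plane this relation fixes the shift of the coefficient $\bar a$ in terms of that of the minimum impact parameter $u_{ps}$. At every spin, a positive quadrupolar correction $\xi$ raises $u_{ps}$, $\theta_\infty$ and $r_m$ and lowers $\bar a$. For polar rays the effect on demagnification is reversed, again at every spin.

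## I. Introduction

A stationary vacuum black hole in general relativity is fixed by its mass $M$ and spin $a$. The mass and current moments of a more general axisymmetric object can be written as [1]

$$M_\ell+iS_\ell=M(ia)^\ell+\delta M_\ell+i\,\delta S_\ell ,\tag{1}$$

so a nonzero deviation with $\ell\geq 2$ would show that the object is not a Kerr black hole.

Several metrics have been built for this test. Glampedakis and Babak [2] added a Hartle–Thorne quadrupole $\delta M_2=-\xi M^3$ to the Kerr metric. Their quasi-Kerr metric neglects terms of order $a\xi$. It also diverges at $r=2M$, which the prograde photon orbit reaches at $a=M/\sqrt2$. The rotating bumpy black holes of Ref. [3] admit higher moments but are not vacuum solutions. Vacuum perturbations valid at any spin can instead be generated from a Hertz potential [4]. This has been done for tidal fields [5], including the shift of the equatorial light ring [6], and for stationary axisymmetric fields in general [7].

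Light that loops around the object forms a sequence of relativistic images. On the equatorial plane they are described by Bozza's strong deflection coefficients [8]. Liu, Chen and Jing [9] computed these numerically in the quasi-Kerr metric. They found, among other trends, that a positive $\xi$ raises $u_{ps}$, $\theta_\infty$ and $r_m$ and lowers $\bar a$. Later equatorial work includes first-order light-ring formulas [10] and expressions for $\bar a$ in terms of local curvature [11].

Off the equator the images are governed by the three parameters $\gamma,\delta,\tau$ of Gralla and Lupsasca [12]. These are known analytically for separable deformations of Kerr, where $\gamma$ contains a free function that does not enter $\delta$ or $\tau$ [13]. Without separability, inclined orbits have been treated perturbatively around Schwarzschild [14] and for one higher-curvature dispersion relation in Kerr [15]. Photon rings of rotating metrics with extra multipoles have been explored numerically [16]. We know of no analytic result for inclined rays in a vacuum multipole deformation of a rapidly rotating object.

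The purpose of this paper is to solve that problem to first order in the deformation, for all $|a|<M$, all inclinations and all reflection-symmetric multipoles. The Hertz construction and orbit averaging [2,3] are known tools. The new steps are the separation formula (12) and the identity (17). They give the closed forms (18), the relation (19), and proofs of the sign rules (29) and (31).

Section II constructs the spacetime and separates its effect on light. Section III derives the lensing coefficients and the observable quantities. Section IV is a summary.

## II. Vacuum quasi-Kerr spacetime and photon shell

We use Boyer–Lindquist coordinates and write

$$v=ia\cos\theta,\quad \zeta=r-v,\quad \bar\zeta=r+v,\quad \Sigma=\zeta\bar\zeta,\quad X=r-M,\quad \Delta=r^2-2Mr+a^2,\quad \Gamma=v^2+a^2 .$$

Derivations are given for $a\ne0$, and the results extend to $a=0$ by continuity. For a photon with $p_t=-1$ and $p_\phi=\lambda$, put

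$$d=a\lambda,\qquad c=a^2-d,\qquad P=r^2+c,\qquad \Pi=v^2+c=\Gamma-d .$$

A dot denotes the derivative in Mino time $\sigma$, the flow parameter of $\frac12\Sigma g^{\mu\nu}p_\mu p_\nu$. With the Carter constant $K$, Kerr rays obey

$$\dot r^2=\mathcal R=P^2-K\Delta,\qquad \dot v^2=\mathcal V=\Pi^2-K\Gamma .\tag{2}$$

The photon shell consists of the bound orbits with $\mathcal R=\mathcal R'=0$. There is one for each $\lambda$ between the two equatorial values, and it lies outside the outer horizon $r_+$ [12]. On the shell,

$$e\equiv\frac{X}{2r}=\frac{\Delta}{P}=\frac PK,\qquad \nu^2\equiv\tfrac12\mathcal R''=4r^2-\frac{MK}{r}>0,\qquad a\lambda X=r^2(3M-r)-a^2(r+M).\tag{3}$$

Fix $\ell\ge2$ and set $n=\ell(\ell+1)$ and $\Lambda=n-2$. Let $\mathsf P_\ell$ be the Legendre polynomial. Define $z(v)=\mathsf P_\ell(\cos\theta)$ for even $\ell$ and $z(v)=-i\mathsf P_\ell(\cos\theta)$ for odd $\ell$, and

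$$q(r)=\ell(\ell-1)\,\frac{\int_{-1}^1(1-t^2)^\ell\big(X-t\sqrt{M^2-a^2}\big)^{-\ell-1}dt}{\int_{-1}^1(1-t^2)^\ell\,dt}.\tag{4}$$

This is a multiple of the Legendre function $Q_\ell(X/\sqrt{M^2-a^2})$. Hence

$$(\Delta q')'=nq,\qquad (\Gamma z')'=nz,\qquad q>0>q'\quad(r>r_+).\tag{5}$$

The functions $R=\Delta^2q''/(n\Lambda)$ and $S=\Gamma^2z''/(n\Lambda)$ then satisfy $R'=\Delta q'/n$, $R''=q$ and $\Delta R''-\Delta'R'=\Lambda R$, with the same relations for $S$. With $\Phi=RS$, it follows that $\Psi=\Phi/\Gamma$ is a stationary axisymmetric solution of the spin $-2$ Teukolsky equation.

For any such solution, the tensor

$$\begin{aligned}h_{\mu\nu}=4\,\mathrm{Re}\big\{&-l_\mu l_\nu(\delta+\bar\alpha+3\beta-\tau)(\delta+4\beta+3\tau)-m_\mu m_\nu(D-\rho)(D+3\rho)\\&+l_{(\mu}m_{\nu)}\big[(D+\bar\rho-\rho)(\delta+4\beta+3\tau)+(\delta-\bar\alpha+3\beta-\bar\pi-\tau)(D+3\rho)\big]\big\}\Psi\end{aligned}\tag{6}$$

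solves the linearized vacuum equations [4]; see Eq. (38) of Ref. [5]. In this formula only, the symbols are the Newman–Penrose quantities of the Kinnersley tetrad:

$$D=\partial_r,\quad \delta=\frac{\partial_\theta}{\sqrt2\bar\zeta},\quad \rho=-\frac1\zeta,\quad \beta=\frac{\cot\theta}{2\sqrt2\bar\zeta},\quad \pi=\frac{ia\sin\theta}{\sqrt2\zeta^2},\quad \tau=-\frac{ia\sin\theta}{\sqrt2\Sigma},\quad \alpha=\pi-\bar\beta .$$

Our spacetime is $g^{K}+\epsilon h+O(\epsilon^2)$ on $r>r_+$. The remainder may be any analytic term that is stationary, axisymmetric and reflection symmetric.

Introduce the momentum components $w=l^\mu p_\mu$ and $k=\sqrt2\,\bar\zeta\,m^\mu p_\mu/(ia\sin\theta)$. Write $\nabla=k\partial_r+w\partial_v$, which acts on $\Phi$ but not on $k$ or $w$. Contracting (6) with $p^\mu p^\nu$ shows that the Hamiltonian changes by $-\frac\epsilon2\Sigma h^{\mu\nu}p_\mu p_\nu=\epsilon\,\mathrm{Re}F$, where

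$$F=-\frac{\zeta}{\bar\zeta}\nabla^2\Phi+\frac{2(k-w)}{\bar\zeta}\nabla\Phi+\frac{2wk\zeta}{\bar\zeta^2}(\Phi_r+\Phi_v).\tag{7}$$

Each factor $k$ comes with a factor $\Gamma$, so $h$ is regular on the axis and at $a=0$. The polynomial $z(v)$ has real coefficients, so the reflection $\theta\to\pi-\theta$ sends $F$ to $\bar F$ and preserves $h$.

At large distance $R\sim r^{1-\ell}$, and the Cartesian components of $h$ are $O(r^{-\ell-1})$. From (7),

$$h_{tt}\sim\frac{2\mathsf P_\ell}{r^{\ell+1}}\quad(\ell\text{ even}),\qquad h_{t\phi}\sim-\frac{2\sin^2\theta\,\mathsf P_\ell'}{\ell\,r^{\ell}}\quad(\ell\text{ odd}).$$

Thus $\epsilon=\delta M_\ell$ for even $\ell$ and $\epsilon=\delta S_\ell$ for odd $\ell$, and all lower moments are unchanged. Higher moments may shift, as is also allowed in Ref. [2]. The system is triangular, so any finite list of reflection-symmetric deviations can be prescribed by superposition. By the quadrupolar correction we mean the mode $\ell=2$ with $\epsilon=-\xi M^3$.

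Let us now separate $F$. Along a Kerr ray, $\Delta w=\dot r-P$ and $\Gamma k=\dot v-\Pi$. Therefore $\Delta w^2+2Pw=\Gamma k^2+2\Pi k=-K$, which gives

$$\dot w=-2rw-Xw^2,\qquad \dot k=-2vk-vk^2,\qquad (k-w)(\dot r+\dot v)=wk(\Sigma-2Mr)+\Sigma(k+w).\tag{8}$$

The denominators in (7) can be removed by a total derivative. Set $Y=(k-w)(\Phi_r+\Phi_v)/\bar\zeta$ and

$$F_1=(M-\zeta)\nabla^2\Phi-2\zeta\nabla(\Phi_r+\Phi_v)+2(k-w)\big[(k+1)\Phi_r+(w+1)\Phi_v\big].\tag{9}$$

Using (8) and collecting the derivatives of $\Phi$, we find

$$\bar\zeta\,(MF-2\dot Y-F_1)=(k-w)^2\big(\Delta\Phi_{rr}-\Delta'\Phi_r-\Gamma\Phi_{vv}+\Gamma'\Phi_v\big)=0 .\tag{10}$$

The function $F_1$ is a finite sum of products of a radial and an angular factor. We write $\simeq$ for equality up to products in which one factor is a total derivative. Discarding terms of the form $f(r)\dot r$, and the derivatives of $q\dot r$, $q'\dot r$ and $Rw$, gives

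$$\begin{gathered}nR'w\simeq-Pq',\qquad n\Lambda R=\Delta(nq-2Xq'),\qquad n\Lambda Rw\simeq-P(nq-2Xq'),\\ n\Lambda Rw^2\simeq nKq-4rPq',\qquad nR(Xw^2+2rw)\simeq\mathcal Rq'\simeq-(2rP-KX)q .\end{gathered}\tag{11}$$

The angular rules follow from $(r,X,\Delta,P,\mathcal R,w,q,R)\to(v,v,\Gamma,\Pi,\mathcal V,k,z,S)$. These rules cover every term of (9), and the result is

$$\begin{aligned}\tfrac12n\Lambda F_1\simeq{}&n\big[MK+\zeta(P+\Pi-K)\big]qz+(\Delta\Sigma+2M\zeta P)q'z+(\Gamma\Sigma+2M\zeta\Pi)qz'\\&+\Big[MP\Pi+\zeta(\Delta\Pi+P\Gamma-P\Pi)+\frac{2M}{n}(P\Gamma-\Delta\Pi)\Big]q'z' .\end{aligned}\tag{12}$$

Let $[\![f]\!]=\frac12\oint f\,d\sigma$, taken over one period of the polar motion. Odd functions of $v$ drop out. Using $\Sigma=P-\Pi$ and $[\![\mathcal Vz']\!]=-[\![v(2\Pi-K)z]\!]$, the right side of (12) integrates to $\sum_i g_im_i$ with the entries of Table I. The sum runs over $i=1,\dots,4$ for even $\ell$ and over $i=5,\dots,8$ for odd $\ell$.

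| $i$ | $m_i$ | $g_i$ |
|---|---|---|
| 1 | $[\![z]\!]$ | $n(rP-KX)q+(r^2+a^2)Pq'$ |
| 2 | $[\![\Pi z]\!]$ | $nrq-\Delta q'$ |
| 3 | $[\![v\Pi z']\!]$ | $-2Mq+(P-\Delta)q'$ |
| 4 | $[\![v\Gamma z']\!]$ | $-Pq'$ |
| 5 | $[\![vz]\!]$ | $((n-1)K-nP)q-2MPq'$ |
| 6 | $[\![v\Pi z]\!]$ | $-\Lambda q$ |
| 7 | $[\![\Pi z']\!]$ | $(P-\Delta)q+(r\Delta-XP-2M\Delta/n)q'$ |
| 8 | $[\![\Gamma z']\!]$ | $(P-K)q+(r+2M/n)Pq'$ |

*Table I. Angular integrals and their radial coefficients.*

The $m_i$ are complete elliptic integrals. With $y=\cos\theta$ and $\eta=K-(\lambda-a)^2$, write

$$\dot y^2=\eta-(K-2c)y^2-a^2y^4=a^2(u_+-y^2)(y^2-u_-),\qquad u_-<0\le u_+ .$$

Each $m_i$ is a finite combination of the integrals $T_j=[\![y^{2j}]\!]$. In terms of the elliptic integrals $\mathbf K,\mathbf E$ of parameter $u_+/u_-$,

$$T_0=\frac{2\mathbf K}{\sqrt{-a^2u_-}},\qquad T_1=\frac{2u_-(\mathbf K-\mathbf E)}{\sqrt{-a^2u_-}},$$

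$$(2j+3)a^2T_{j+2}=(2j+1)\eta T_j-(2j+2)(K-2c)T_{j+1}.$$

## III. Strong gravitational lensing of the vacuum quasi-Kerr compact object

We first treat rays of arbitrary inclination, then equatorial rays, and finally the observable quantities. For any quantity $f$ we write $f=f^K+\epsilon f^{(1)}+O(\epsilon^2)$ at fixed $M$ and $a$.

### A. Coefficients of strong gravitational lensing at arbitrary inclination

Fix $\lambda$ strictly between its equatorial values. Following a ray from one equatorial crossing to the next, and using the reflection symmetry, defines an analytic area-preserving map $\mathcal P_\epsilon$ of the $(r,p_r)$ plane. The Kerr bound orbit is a hyperbolic fixed point, so it persists for small $\epsilon$. Let $e^{\pm\gamma}$ be its multipliers. Let $\delta$ and $\tau$ be the azimuth and the time that elapse between its crossings.

These parameters keep their meaning [12] without a Carter constant. By Moser's theorem [17], an analytic area-preserving map near such a fixed point takes the form

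$$(x_u,x_s)\mapsto\big(x_ue^{\gamma(J)},\,x_se^{-\gamma(J)}\big),\qquad J=x_ux_s,\tag{13}$$

in analytic canonical coordinates. Rays leaving an equatorial source ring form a curve that crosses $x_u=0$. Rays reaching an observer who sees this part of the shell form a curve that crosses $x_s=0$. Suppose the ring is not at the radius of the bound orbit, and $p_\theta\ne0$ at the observer. In Kerr, $K$ then has nonzero derivative along both curves, so the crossings are transversal, and they remain so for small $\epsilon$.

The image produced by $N$ iterations solves $Je^{N\gamma(J)}=x_s^{\rm source}x_u^{\rm observer}$. The right side is an analytic nonzero function of $J$. The distance of this image from the critical curve is therefore proportional to $e^{-N\gamma}(1+O(Ne^{-N\gamma}))$.

To compute the shifts, choose the coordinates (13) for Kerr so that the radial Hamiltonian $\frac12(\Delta p_r^2-P^2/\Delta)=-K/2$ depends only on $J$. Then $dK/dJ=-2\nu$ at $J=0$. For a function $f$ on the radial phase plane, let $\langle f\rangle$ be the part of its Taylor series that depends only on $J$, regarded as a function of $(c,K)$. This operation annihilates radial total derivatives.

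First-order Hamiltonian perturbation theory gives $\mathcal P_\epsilon$ as $\mathcal P_0$ composed with the time-$\epsilon$ flow of $\mathcal M=\int\mathrm{Re}F\,d\sigma$. The integral follows the Kerr ray to its next crossing. The term $\dot Y$ in (10) contributes a multiple of $\mathrm{Re}\,Y\circ\mathcal P_0-\mathrm{Re}\,Y$, whose average vanishes. Hence

$$W(c,K)\equiv\langle\mathcal M\rangle=\frac{2}{n\Lambda M}\sum_i\langle g_i\rangle\,m_i .\tag{14}$$

On the shell, $\langle g_i\rangle$ is simply $g_i$ evaluated at the radius (3). We write $W_\lambda$ for the derivative along the shell.

The reduced action of the bound orbit is $\int(p_rdr+p_\theta d\theta)=\tau-\lambda\delta$. Its derivative in $\lambda$ is $-\delta$, and its derivative in $\epsilon$ at $\epsilon=0$ is $-W$. Moreover, (13) has no quadratic terms, so the $O(\epsilon)$ displacement of the fixed point does not change the multipliers at first order. The shift of $\gamma$ is then $\partial_{x_u}\partial_{x_s}\mathcal M(0)=\partial_JW$. Thus

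$$\delta^{(1)}=W_\lambda,\qquad \tau^{(1)}=\lambda W_\lambda-W,\qquad \gamma^{(1)}=-2\nu\,\partial_KW .\tag{15}$$

At $\lambda=0$, where $\delta$ is defined modulo $2\pi$, these formulas hold by continuity.

The last formula involves a derivative transverse to the shell. We now show that this derivative is fixed by data on the shell. At a point of the shell, consider the direction

$$\mathcal D=\kappa\,\partial_c+12P\,\partial_K,\qquad \kappa=2(c+a^2)=2P+2\Delta-4rX .$$

Equation (3) gives $\kappa-6\Delta=-X\nu^2/r$, and $dK/dc=2P/\Delta$ along the shell. Therefore

$$\mathcal DW=4\nu^2\partial_KW+2(\lambda-2a)W_\lambda .\tag{16}$$

We claim that

$$\mathcal DW=nW .\tag{17}$$

The proof has three steps.

*Radial averages.* At the shell radius $r_0$ we have $\mathcal D\mathcal R=-4\Delta\nu^2$, $\mathcal D\mathcal R'=-24r\Delta-4X\nu^2$ and $\mathcal R'''=24r$. The derivatives of $\dot r$ and of $(r-r_0)\dot r$ average to zero, so

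$$\langle\mathcal R'\rangle=0,\qquad \langle\mathcal R+\tfrac12(r-r_0)\mathcal R'\rangle=0 .$$

Averages of $(r-r_0)^j$ with $j\ge3$ are of second order in the displacement of $(c,K)$. The two conditions therefore give $\mathcal D\langle(r-r_0)^2\rangle=2\Delta$ and $\mathcal D\langle r-r_0\rangle=2X$. For any $g(r;c,K)$ it follows that

$$\mathcal D\langle g\rangle=\mathcal Dg+(\Delta g')' .\tag{20}$$

*Angular integrals.* In this step $r,P,e$ denote their shell values. Put

$$\mathcal D_1=-\frac{Mr^2}{X}\mathcal D,\qquad \mu=a^2-ec=\tfrac12r(3M-r),\qquad U=v(e\Pi+d).$$

From (3) and $P+d=\Delta+2Mr$ we get

$$\mathcal D_1K=-6MrK,\qquad \mathcal D_1c=Mr(4r^2-K-P)=2dr^2-\mu K,\qquad vU=e\mathcal V+\mu\Pi+r^2\Gamma .$$

Since $\mathcal V'=2v(2\Pi-K)$, these imply

$$\mathcal D_1\mathcal V=U\mathcal V'-\big(2e(2\Pi-K)+4(\mu+r^2)\big)\mathcal V .$$

Write $[\![f]\!]=\frac12\oint f\,dv/\sqrt{\mathcal V}$ on a contour enclosing both turning points. Differentiating and integrating by parts gives, for any polynomial $\chi(v)$,

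$$\mathcal D_1[\![f]\!]=\big[\!\big[\mathcal D_1f-Uf'+(P+d-e\Pi)f+\chi'\mathcal V+\tfrac12\chi\mathcal V'\big]\!\big].$$

The last two terms are the derivative of $\chi\dot v$. With the choices of $\chi$ in Table II and the equation $\Gamma z''=nz-2vz'$, the integrand reduces to those of Table I.

| $i$ | $\chi$ | $\mathcal D_1m_i$ |
|---|---|---|
| 1 | $0$ | $(P+d)m_1-em_2+(1-e)m_3-m_4$ |
| 2 | $evz$ | $(a^2P-\mu K)m_1-(P+d)m_2-d\,m_3-Pm_4$ |
| 3 | $(e\Pi+\mu)z'$ | $-n\mu Km_1-nr^2m_2$ |
| 4 | $e\Gamma z'$ | $-nd\,r^2m_1-n(\mu+r^2)m_2$ |
| 5 | $ez$ | $-\mu m_7-r^2m_8$ |
| 6 | $(e\Pi+\mu+r^2)z$ | $-3MrKm_5-d\,r^2m_7-K(\mu+r^2)m_8$ |
| 7 | $z-(1-e)vz'$ | $((n-1)K-nP)m_5-\Lambda m_6-d\,m_7+(P-K)m_8$ |
| 8 | $ez$ | $-(nd+P)m_5-e\Lambda m_6-ed\,m_7+d\,m_8$ |

*Table II. Derivatives of the angular integrals.*

*Comparison.* Let $\mathcal L=\partial_r\Delta\partial_r+\mathcal D-n$. By (14) and (20), the claim (17) is equivalent to

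$$\sum_ig_i\,\mathcal D_1m_i=\frac{Mr^2}{X}\sum_im_i\,\mathcal Lg_i .\tag{21}$$

On the shell, (3) and (5) give

$$\mathcal Lq=0,\qquad \mathcal L(\Delta q')=2nXq,\qquad \mathcal L(Pq')=4\Delta q' .$$

The right side of (21) follows from these and the product rule

$$\mathcal L(fg)=f\mathcal Lg+\big((\Delta f')'+\mathcal Df\big)g+2\Delta f'g' .$$

The left side follows from Table II and the shell relations

$$g_1+Pg_2=2MrPq',\qquad eg_1+(P+d)g_2=2nMr^2q,\qquad g_7=-eg_8 .$$

Table III lists the coefficient of each $m_i$ on both sides, with $Z=2r^2+P-K$. Substituting Table I and (3) in the middle column gives $Mr$ times the last column in every row. This proves (17).

| $i$ | left side of (21) | right side of (21), divided by $Mr$ |
|---|---|---|
| 1 | $(P+d)g_1+(a^2P-\mu K)g_2-n\mu Kg_3-nd\,r^2g_4$ | $nK(3M-2r)q+(nZ+3P+2d)Pq'$ |
| 2 | $-eg_1-(P+d)g_2-nr^2g_3-n(\mu+r^2)g_4$ | $nPq'$ |
| 3 | $(1-e)g_1-d\,g_2$ | $2Pq'-2nrq$ |
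| 4 | $-g_1-Pg_2$ | $-2Pq'$ |
| 5 | $-3MrKg_6-2nMrg_8$ | $((5n-6)K-2nP)q-(2nr+4M)Pq'$ |
| 6 | $-\Lambda(g_7+eg_8)$ | $0$ |
| 7 | $-\mu g_5-d\,r^2g_6$ | $(nZ+K+P-4r^2)q+(3M-r)Pq'$ |
| 8 | $-r^2g_5-K(\mu+r^2)g_6+2Mrg_8$ | $((n-5)K+2P)q+4(r+M/n)Pq'$ |

*Table III. Coefficients of $m_i$ in Eq. (21).*

Combining (14)–(17), we obtain the main result. For every $\ell\ge2$, every $|a|<M$ and every inclined bound orbit, the shifts at fixed $\lambda$ are

$$\boxed{\;W=\frac{2}{n\Lambda M}\sum_ig_im_i,\qquad \delta^{(1)}=W_\lambda,\qquad \tau^{(1)}=\lambda W_\lambda-W,\qquad \gamma^{(1)}=\frac{2(\lambda-2a)W_\lambda-nW}{2\nu}\;}\tag{18}$$

with $g_i$ and $m_i$ from Table I. Eliminating $W$ gives

$$\boxed{\;2\nu\,\gamma^{(1)}=\ell(\ell+1)\big(\tau^{(1)}-\lambda\,\delta^{(1)}\big)+2(\lambda-2a)\,\delta^{(1)}\;}\tag{19}$$

For a single vacuum multipole, the change of demagnification is thus determined by the changes of delay and rotation at the same point of the ring. The proof used only the differential equations in (5). It therefore also covers axisymmetric tidal fields, for which $q$ is the growing Legendre solution.

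### B. Coefficients of strong gravitational lensing on the equatorial plane

From now on we set $M=1$. We orient $\phi$ along the ray, so that $u=\lambda>0$ and retrograde rays have $a<0$. Current moments refer to the same orientation. The deflection angle behaves as [8]

$$\alpha(u)=-\bar a\ln\Big(\frac{u}{u_{ps}}-1\Big)+\bar b+o(1).\tag{22}$$

Equatorial rays have $K=(u-a)^2$ and $\dot\phi=u-a+aP/\Delta$. The Kerr circular orbit has $1<r<4$ and

$$a=\tfrac12\sqrt r\,(3-r),\quad u=\tfrac12\sqrt r\,(r+3),\quad K=r^3,\quad P=\tfrac12r^2X,\quad \Delta=\tfrac14rX^2,\quad \dot\phi=\frac{2r^{3/2}}{X}.\tag{23}$$

The motion has one degree of freedom, and its Hamiltonian has a normal form $\mathcal E(J,u)$ with $\partial_u\mathcal E=\langle\dot\phi\rangle$. A ray with small $J$ spends the Mino time $-\ln|J|/\partial_J\mathcal E+O(1)$ near the orbit. If $u(J)$ solves $\mathcal E=0$, then $u_{ps}=u(0)$ and $1/\bar a=-u'(0)$.

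The deformation adds $\epsilon\langle F\rangle$ to $\mathcal E$. At fixed $J$ it therefore shifts $u$ by $\epsilon\varphi(u)$, where $\varphi=-\langle F\rangle/\langle\dot\phi\rangle$. Hence

$$u_{ps}^{(1)}=\varphi(u_{ps}),\qquad \frac{\bar a^{(1)}}{\bar a}=-\varphi'(u_{ps}).\tag{24}$$

The contour integrals $m_i$ stay analytic when the turning points merge at $v=0$, so (17) holds at the circular orbit too. On the equatorial family, $[\![f]\!]=T_0f(0)$ with $T_0=\pi/\sqrt{u^2-a^2}$. Thus $\varphi=-W/(T_0\langle\dot\phi\rangle)$.

By (23),

$$\mathcal Du=2(u-2a)=3\sqrt r\,X,\qquad \mathcal DK=6r^2X=2(u-a)\mathcal Du ,$$

so $\mathcal D$ is tangent to this family. Equation (20) gives

$$\mathcal D\langle\dot\phi\rangle=\Big(1-\frac{a^2}{\Delta}\Big)\mathcal Du+\frac{2a(7-r)}{X}=2u .$$

Since $u^2-a^2=3r^2$, we also have $\mathcal D\ln T_0=-uX/r^{3/2}=-\mathcal D\ln\langle\dot\phi\rangle$. The denominator of $\varphi$ is therefore stationary, and (17) becomes $\mathcal D\varphi=n\varphi$. With (24) this yields

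$$\boxed{\;\frac{\bar a^{(1)}}{\bar a}=-\frac{\ell(\ell+1)}{6}\,\frac{r+3}{r-1}\,\frac{u_{ps}^{(1)}}{u_{ps}}\;}\tag{25}$$

It remains to evaluate $\varphi(u_{ps})$. By Table I, $\sum_ig_im_i/T_0$ equals $\mathsf P_\ell(0)(g_1+cg_2)$ for even $\ell$ and $-\mathsf P_\ell'(0)\,\mu g_8/a$ for odd $\ell$. Inserting (23), we find

$$u_{ps}^{(1)}=\begin{cases}\dfrac{\mathsf P_\ell(0)\,r^{3/2}(r-1)}{n\Lambda}\Big[nq-\dfrac{(r-1)(r+3)}{4}\,q'\Big],&\ell\text{ even},\\[3mm]-\dfrac{\mathsf P_\ell'(0)\,r(r-1)}{2n\Lambda}\Big[(r+1)q-(r-1)\Big(r+\dfrac2n\Big)q'\Big],&\ell\text{ odd}.\end{cases}\tag{26}$$

Both brackets are positive by (5). At every spin, $u_{ps}^{(1)}$ therefore has the sign $(-1)^{\lceil\ell/2\rceil}$, and $\bar a^{(1)}$ has the opposite sign.

### C. Observable quantities of strong gravitational lensing

For equatorial images the limiting position and the relative magnitude are [8,9]

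$$\theta_\infty=\frac{u_{ps}}{D_{OL}},\qquad r_m=\frac{5\pi}{\bar a\ln10},\tag{27}$$

where $D_{OL}$ is the distance to the lens. Their shifts for any multipole follow from (25) and (26). If $M/D_{OL}$ and $a/M$ are known, the ratio of the two fractional shifts identifies the order $\ell$ of a single deviation.

Let us specialize to the quadrupolar correction, $\ell=2$ and $\epsilon=-\xi$. All derivatives in $\xi$ are taken at $\xi=0$. Here $q=15\,Q_2(x)/(1-a^2)^{3/2}$ with

$$x=\frac{r-1}{\sqrt{1-a^2}},\qquad Q_2(x)=\frac{3x^2-1}{4}\ln\frac{x+1}{x-1}-\frac{3x}{2}.$$

On the circular orbit $x=2/\sqrt{4-r}$, and (26) becomes

$$\partial_\xi u_{ps}=\frac{15\,r^{3/2}x^3}{8(r-1)^2}\Big[Q_2(x)-\frac{r+3}{24}\,x\,Q_2'(x)\Big].\tag{28}$$

For all $|a|<1$ and both senses of rotation, we conclude that

$$\partial_\xi\ln r_m=-\partial_\xi\ln\bar a=\frac{r+3}{r-1}\,\partial_\xi\ln\theta_\infty>0 .\tag{29}$$

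Because $\bar a$ decreases, so does the deflection (22) at any fixed, sufficiently small $u-u_{ps}$. The same is true of the separation $s_N=\theta_\infty e^{(\bar b-2\pi N)/\bar a}$ for all sufficiently large $N$.

At $a=0$, where the metric of Ref. [2] is a linearized vacuum solution, we get

$$\partial_\xi\ln\theta_\infty=C\equiv\tfrac{75}{16}\ln3-5\approx0.150,\qquad \partial_\xi\ln r_m=3C\approx0.45 .$$

Central differences of the entries at $\xi=\pm0.1$ in the table of Ref. [9] give $0.151$ and $0.47$. The dependence on spin is strong. Expression (28) tends to $5/12$ as $a\to-1$ and grows like $(1-a^2)^{-1}$ as $a\to1$.

The trend of the demagnification does not persist off the equator. At $a=0$, Eq. (18) gives $W=3\sqrt3\,\pi C\,\mathsf P_2(\lambda/\sqrt{27})$, and so

$$\partial_\xi\gamma=-\frac{3\pi C}{2}\Big(1-\frac{\lambda^2}{27}\Big).\tag{30}$$

We now prove that on the polar orbit, which is the one seen by an observer on the spin axis,

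$$\partial_\xi\gamma<0,\qquad \partial_\xi\tau<0\qquad(\lambda=0,\ |a|<1).\tag{31}$$

For $\ell=2$ we have $z=(3y^2-1)/2$ and $vz'=3y^2$. Table I and (3) give

$$12W=-6qA+\Delta q'B,\qquad A=[\![\mathcal A]\!],\quad B=[\![\mathcal B]\!],\tag{32}$$

$$\mathcal A=r\Sigma z+\Pi y^2,\qquad \mathcal B=\Big(\Sigma+\frac{4r^2}{X}\Big)z-3\Big(\Pi+\frac{2rd}{X}\Big)y^2 .$$

The polar equation can be written as $\dot y^2=(1-y^2)(K+2d-a^2\sin^2\theta)-\lambda^2$. Up to $O(\lambda^2)$, therefore,

$$[\![f]\!]=\int_0^\pi f\omega\,d\theta,\qquad \omega=(K+2d-a^2\sin^2\theta)^{-1/2}.$$

Let $\partial$ be the derivative with respect to $d$ along the shell. Then

$$\partial r=-\frac{2r}{\nu^2},\qquad \partial K=-\frac{4r}{X},\qquad \partial\Pi=-1,\qquad \partial\omega=\frac{r+1}{X}\,\omega^3 .$$

At $\lambda=0$, Eq. (3) gives $1+\sqrt2<r\le3$ and $K=8r^3/(r^2-1)>23$. Also $\Delta\le X^2$ implies $\nu^2\ge4rX$, so $0<-\partial r<0.36$.

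The weights $\omega$ and $\omega^3$ decrease with $y^2$, and each varies by a factor less than $(23/22)^{3/2}<1.07$. Let an overline denote the normalized mean with either weight. The bound on the variation and Chebyshev's integral inequality give

$$0.467<\overline{y^2}\le\tfrac12,\qquad \tfrac15<\overline z\le\tfrac14,\qquad 0<\overline{y^2z}\le\tfrac12 .$$

The derivatives of the integrands at $\lambda=0$ are

$$\partial\mathcal A=(3r^2+a^2y^2)z\,\partial r-y^2,\qquad \partial\mathcal B=\Big(2r+4-\frac4{X^2}\Big)z\,\partial r-\frac{3(r+1)}{X}y^2 .$$

Using $0\le\Pi y^2\le\frac14$, $4r^2/X\ge16$ and $(r+1)/X<2.42$, we obtain

$$\overline{\mathcal A}>\frac{r^3}{5},\qquad \overline{\partial\mathcal A}>-0.27r^2-0.68,\qquad \overline{\mathcal B}>3.6,\qquad \overline{\partial\mathcal B}>-4.5 .$$

The terms containing $\partial\omega$ are positive. Hence $A$, $B$, $3A+2a^2\partial A$ and $3B+2a^2\partial B$ are all positive. Since $q>0>q'$, Eq. (32) gives $W<0$. Since $(\Delta q')'=6q$, it also gives

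$$12(3W+2a^2\partial W)=-6q(3A+2a^2\partial A)+\Delta q'(3B+2a^2\partial B)+12a^2(qB-q'A)\,\partial r<0 .$$

By (18), at $\lambda=0$ we have $\partial_\xi\tau=W$ and $\partial_\xi\gamma=(3W+2a^2\partial W)/\nu$. This proves (31). An oblate excess makes successive equatorial images fade faster than in Kerr, and successive face-on subrings fade more slowly.

## IV. Summary

We have studied strong lensing by reflection-symmetric vacuum deformations of Kerr with arbitrary mass and current multipoles. Up to a total derivative, the perturbation of the photon Hamiltonian separates into radial and angular factors. This gives the closed forms (18) for the demagnification, rotation and delay of the relativistic images at every subextremal spin and inclination. For each multipole the three shifts obey (19), whose equatorial form is (25).

For the quadrupolar correction, the trends of $u_{ps}$, $\bar a$, $\theta_\infty$ and $r_m$ found numerically in Ref. [9] are now proved for all $|a|<M$, in a metric that is vacuum to all orders in the spin. The trend of the demagnification is reversed for polar rays.

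The results are first order in the deformation at fixed spin, and (28) shows that they are not uniform as $a\to M$. We have not computed the shift of $\bar b$, which depends on the whole ray, or that of the coordinate-dependent radius of the photon orbit. Relation (19) does not involve the size of the deformation. In principle, it can test whether an observed departure from Kerr comes from a single vacuum multipole, and identify the order of that multipole.

## References

[1] R. O. Hansen, J. Math. Phys. **15**, 46 (1974); K. S. Thorne, Rev. Mod. Phys. **52**, 299 (1980).

[2] K. Glampedakis and S. Babak, Class. Quantum Grav. **23**, 4167 (2006), arXiv:gr-qc/0510057.

[3] S. J. Vigeland and S. A. Hughes, arXiv:0911.1756; S. J. Vigeland, arXiv:1008.1278.

[4] P. L. Chrzanowski, Phys. Rev. D **11**, 2042 (1975); R. M. Wald, Phys. Rev. Lett. **41**, 203 (1978); L. S. Kegeles and J. M. Cohen, Phys. Rev. D **19**, 1641 (1979).

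[5] N. Yunes and J. A. González, arXiv:gr-qc/0510076.

[6] M. Cocco, G. Grignani, T. Harmark, M. Orselli, D. Pereñiguez and M. van de Meent, arXiv:2601.00954.

[7] D. Kofroň and P. Kotlařík, arXiv:2608.24096.

[8] V. Bozza, Phys. Rev. D **66**, 103001 (2002); Phys. Rev. D **67**, 103006 (2003).

[9] C. Liu, S. Chen and J. Jing, arXiv:1208.1072.

[10] K. Glampedakis, G. Pappas, H. O. Silva and E. Berti, arXiv:1706.07658; A. Allahyari, H. Firouzjahi and B. Mashhoon, arXiv:1812.03376.

[11] T. Igata, arXiv:2504.07906; arXiv:2505.01848.

[12] S. E. Gralla and A. Lupsasca, Phys. Rev. D **101**, 044031 (2020); M. D. Johnson *et al.*, Sci. Adv. **6**, eaaz1310 (2020).

[13] H.-P. Yan, X.-Q. Li and X.-J. Yue, arXiv:2609.01290; arXiv:2611.12050, and references therein.

[14] C.-Y. Chen, H.-W. Chiang and J.-S. Tsao, arXiv:2205.02433.

[15] P. A. Cano, M. David and G. van der Velde, arXiv:2509.08664.

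[16] S. Staelens *et al.*, arXiv:2303.02111; R. Berens, P. Galison, T. Gravely, A. Lupsasca and L. C. Stein, arXiv:2603.08790.

[17] J. Moser, Commun. Pure Appl. Math. **9**, 673 (1956).
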